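# Parity of the petal number in spin-orbit-coupled Bose–Einstein condensates in a toroidal trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of a Rashba-coupled two-component condensate in a toroidal trap without assuming an ansatz. In the azimuthal model with immiscible components, we prove that the petal number is odd even at the four-fold degeneracies. This holds for any density interaction, and for spin interactions up to a fixed multiple of the spin-orbit coupling. For miscible components and large coupling, persistent flows are the exact ground states at all interaction strengths. In two dimensions the odd-petal rule can fail. A weakly interacting condensate in a thin torus has ground states with an even number $N\ge4$ of petals when $g_{12}/g$ exceeds $2(N^2-1)/(N^2+1)$, and has none below this threshold.

## I. Introduction

Spin-orbit coupling lets a Bose–Einstein condensate form stripes or flow spontaneously [1,2]. In a toroidal trap both patterns must close on themselves, so the number of stripes and the circulation are quantised.

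White, Zhang and Busch [3] found numerically that a Rashba-coupled condensate in such a trap forms necklaces with an odd number of petals when it is immiscible. When it is miscible, they found persistent flows with a unit winding difference. They explained both with a two-mode ansatz, and suggested that even petal numbers might occur near the couplings at which four modes are degenerate. Zhang *et al.* [4] obtained azimuthal stripes and flows independently, and studied the many-body problem within one doublet. Liu *et al.* [5] later found even petal numbers for spin 1 and concluded that the number is always odd for spin 1/2.

These arguments restrict the wave function to a few modes, and do not show that the resulting states are global minima. They also cannot decide the parity at a degeneracy, where odd and even necklaces have the same energy to first order. Stripes have been treated rigorously for a reduced one-dimensional functional [6] and perturbatively for Raman coupling [7], but those works do not address this question.

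In this work we minimise over all wave functions. We show that the even-petal windows suggested in Ref. [3] are absent from the azimuthal model at every degeneracy beyond the first. We then show that the finite width of the trap opens such windows above a sharp interaction ratio. The rotation that diagonalises the Rashba ring is known [4,8], as is the use of Lyapunov–Schmidt reduction for necklaces [9].

## II. Phase diagram

We measure lengths in units of the ring radius $r_0$ and energies in units of $\hbar^2/2m_Br_0^2$. Let $w$ be the radial oscillator length. The energy is

$$E=\int d^2r\,\big[\Phi^\dagger H\Phi+(2\pi)^{3/2}w\,\mathcal U\big],\qquad H=p_x^2+p_y^2+\frac{(r-1)^2}{w^4}+\lambda(p_y\sigma_x-p_x\sigma_y),\tag{1}$$

with $\mathcal U=\frac g2(|\Phi_1|^4+|\Phi_2|^4)+g_{12}|\Phi_1|^2|\Phi_2|^2$ and $g,g_{12}\ge0$. Our $\lambda$ is the $\bar\lambda$ of Ref. [3]. Freezing the radial motion gives the azimuthal model [3,10]

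$$E=\langle\Phi^\dagger H_{\rm eff}\Phi+\mathcal U\rangle,\qquad H_{\rm eff}=p^2+\lambda(\sigma_x\cos\phi+\sigma_y\sin\phi)\big(p+\tfrac12\sigma_z\big),\tag{2}$$

where $p=-i\partial_\phi$ and $\langle\cdot\rangle$ is the angular average.

A ground state is a global minimiser of unit norm, and one exists by compactness. Both energies are invariant under global phases, rotations generated by $J_z=p+\sigma_z/2$, and time reversal $T$. With $q=\sqrt{1+\lambda^2}$, the lower band of $H_{\rm eff}$ is $j^2-q|j|+\frac14$, where $j$ is a half-integer. Its two lowest doublets cross when $q$ is an even integer.

We call a state an *$N$-petal necklace* if its densities are invariant under rotation by $2\pi/N$ and the set $|\Phi_1|>|\Phi_2|$ on the circle $r=1$ consists of exactly $N$ arcs. A *persistent flow* is an eigenstate of $J_z$ with both components nonzero, so its two winding numbers differ by one.

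There are absolute constants $\varepsilon_0,\lambda_0,C>0$ for which the next two statements hold.

**Theorem 1 (immiscible ring).** *Let $\lambda\ge2$ and $0<g_{12}-g\le\varepsilon_0\lambda$, with $g$ arbitrary. Every ground state of Eq. (2) is an $N$-petal necklace with $N$ odd and*
$$|N-q|\le1+C(g_{12}-g)^2/q^2 .$$
*It has $\langle J_z\rangle=0$, and for given $N$ it is unique up to a phase and a rotation.*

**Theorem 2 (miscible ring).** *Let $g>g_{12}$. Suppose either that $\lambda\ge\lambda_0$, or that $\lambda\ge2$ and $g-g_{12}\le\varepsilon_0\lambda$. Up to a phase and time reversal, the ground states of Eq. (2) are exactly the persistent flows*
$$\Phi=\frac{e^{ij\phi}}{\sqrt2}\begin{pmatrix}e^{-i\phi/2}\sqrt{1+m}\\-e^{i\phi/2}\sqrt{1-m}\end{pmatrix}$$
*for which the half-integer $j>0$ and $m\in[-1,1]$ minimise*
$$j^2-j\big(m+\lambda\sqrt{1-m^2}\big)+\tfrac14(g-g_{12})m^2.\tag{3}$$

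For the two-dimensional trap we write $\gamma=g_{12}/g$ and define

$$\gamma_N=\frac{2(N^2-1)}{N^2+1},\qquad \ell=\frac{(N^2-1)^2(N^2+1)}{16N^2}\,(\gamma-\gamma_N)\,g\,w^6.\tag{4}$$

**Theorem 3 (thin torus).** *Fix an even $N\ge4$, a ratio $\gamma\ne1,\gamma_N$, and $\beta\in(0,1)$. For every sufficiently small $w$ there is $g_0>0$ such that, for $0<g<g_0$ and $|q-N|\le1$, the ground states of Eq. (1) are as follows.*

*(1) If $\gamma<1$, they are persistent flows.*

*(2) If $1<\gamma<\gamma_N$, they are necklaces with $N-1$ or $N+1$ petals.*

*(3) If $\gamma>\gamma_N$, there is $q_N=N+O(w^2)$ such that they are $N$-petal necklaces for $|q-q_N|<(1-\beta)\ell/2$. These carry angular momentum close to $\pm\frac12$ per particle. For $|q-q_N|>(1+\beta)\ell/2$ they have $N\pm1$ petals.*

The thresholds increase from $\gamma_4=30/17$ towards 2. Thus every even petal number $N\ge4$ occurs when $g_{12}\ge2g$, and none occurs when $g_{12}<30g/17$. The ratios 1.2 and 1.6 simulated in Ref. [3] lie below all the thresholds, although those simulations were not performed in the limit treated here.

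## III. Effective model

Here $C$ denotes constants independent of $g$, $g_{12}$ and $\lambda\ge2$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms, and set

$$G=\frac{g+g_{12}}2,\quad \delta=\frac{g-g_{12}}2,\quad K=|\delta|\le G,\quad \varepsilon=\frac Kq,\quad \kappa=\frac q2,\quad c=\frac1q,\quad s=\frac\lambda q .$$

In Secs. III B–D, $\varepsilon$ is smaller than a suitable absolute constant.

### A. Splitting the energy

For the antiperiodic spinor $\psi=e^{i\phi\sigma_z/2}\Phi$, the Hamiltonian is $p^2-qp\sigma_n+\frac14$, with $\sigma_n=c\sigma_z-s\sigma_x$. Let $\xi_\pm$ be real eigenvectors of $\sigma_n$ with $\xi_+^T\sigma_z\xi_-=s$, and write

$$\psi=e^{i\kappa\phi}U\xi_++e^{-i\kappa\phi}V^*\xi_-,\qquad \Psi=(U,V).$$

Both $U$ and $V$ have wave numbers $k=j-\kappa$, and $T$ acts as $(U,V)\to(V,-U)$. Put $\rho=|U|^2+|V|^2$ and $S=|U|^2-|V|^2$. After dropping the constant $G/2-\lambda^2/4$,

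$$E=\|\Psi'\|^2+\frac G2\|\rho-1\|^2+\frac\delta2\|S_z\|^2,\qquad S_z=cS+2s\,{\rm Re}(UVe^{iq\phi}).\tag{5}$$

Let $d=\min|k|\le\frac12$ and $t(f)=\|f'\|^2-d^2\|f\|^2\ge0$. Expanding $S_z^2$ gives

$$E={\rm const}+t(\Psi)+\frac A2\|\rho\|^2+\frac B2\|S\|^2+R,\tag{6}$$
$$A=G+\frac{\delta s^2}2,\qquad B=-\delta\Big(\frac{s^2}2-c^2\Big),\qquad R=\delta\,{\rm Re}\big\langle2cs\,SUVe^{iq\phi}+s^2U^2V^2e^{2iq\phi}\big\rangle .$$

We have $K/5\le|B|\le K/2$. In the immiscible case $B>0$ and $A\ge K/2$. In the miscible case $B<0$ and $A+B\ge K$. Up to a constant, the $A$ and $B$ terms therefore equal the nonnegative quantity

$$P=\begin{cases}\frac A2\|\rho-1\|^2+\frac B2\|S\|^2&(\delta<0),\\[2pt] \frac{A+B}2\|\rho-1\|^2+2|B|\,\|UV\|^2&(\delta>0).\end{cases}\tag{7}$$

Call $k$ *low* if $|k|\le0.55$, and *high* otherwise. There are at most two low wave numbers. They are adjacent and have $j\ge3/2$, and $\|f_{\rm high}\|_1^2\le Ct(f)$.

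In each Fourier term of $R$, four wave numbers add up, with signs, to $q$ or $2q$. One of them therefore has $|k|\ge q/4>0.55$, and that part of a function $f$ has norm at most $Ct(f)^{1/2}/q$. Bound one further factor in $L^2$ and the other two by the $\ell^1$ norms of their Fourier coefficients. For each term of $R$, regarded as a form in four independent functions, this gives

$$|R(f_1,\dots,f_4)|\le C\varepsilon\sum_it(f_i)^{1/2}\prod_{l\ne i}\|f_l\|_1 .\tag{8}$$

Since $\|\hat f\|_{\ell^1}^2\le C\|f\|\|f\|_1$, it also gives $|R|\le C\varepsilon\sqrt t\,(1+\sqrt t)$ for normalised $\Psi$, where $t=t(\Psi)$.

### B. Locating the ground states

For $|k|=d$, the trial state $e^{ik\phi}(1,1)/\sqrt2$ (immiscible) or $e^{ik\phi}(1,0)$ (miscible) has $t=P=R=0$. A ground state thus obeys $t+P\le|R|$, and hence

$$t+P\le C\varepsilon^2,\qquad P/K\le C\varepsilon .$$

In particular, its high part is $O(\varepsilon)$ in $H^1$. If $a_1,a_2$ are the low coefficients of $U$, then for any real $n$

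$$\big\||U_{\rm low}|^2-n\big\|^2=(|a_1|^2+|a_2|^2-n)^2+2|a_1a_2|^2.\tag{9}$$

In the immiscible case this is $O(\varepsilon)$ for $n=\frac12$, and the same holds for $V$.

In the miscible case, $\|U_{\rm low}V_{\rm low}\|\ge C^{-1}\|U_{\rm low}\|\|V_{\rm low}\|$, because a product of nonzero trigonometric polynomials is nonzero and the dimension is fixed. After applying $T$ if necessary, $V=O(\sqrt\varepsilon)$, and Eq. (9) is $O(\varepsilon)$ for $n=1$.

A phase and a rotation make the leading coefficients positive. We obtain

$$\|\Psi-\Psi_0\|_1\le C\sqrt\varepsilon,\qquad \Psi_0=\frac{(e^{ik_1\phi},e^{ik_2\phi})}{\sqrt2}\ \text{ or }\ (e^{ik_1\phi},0),\qquad k_i^2\le d^2+C\varepsilon^2.\tag{10}$$

### C. Exact symmetry

We show that at most one ground state with positive leading coefficients satisfies Eq. (10) for a given $\Psi_0$. Let $\Psi$ and $\tilde\Psi=\Psi+\eta$ be two such states, and put $a=|\tilde U|^2-|U|^2$ and $b=|\tilde V|^2-|V|^2$. Expanding Eq. (6) and using the Gross–Pitaevskii equation for $\Psi$ gives

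$$0=t(\eta)+\langle W_+|\eta_1|^2+W_-|\eta_2|^2\rangle+\frac A2\|a+b\|^2+\frac B2\|a-b\|^2+R_2 .\tag{11}$$

Here $W_\pm=A\rho\pm BS-\mu$, with $\mu$ the chemical potential, and $R_2$ collects the terms of $R$ that are at least quadratic in $\eta$. Define

$$\mathcal R(f)=\varepsilon\,t(f)^{1/2}\|f\|_1+\varepsilon^{3/2}\|f\|_1^2 .$$

Equation (8) and $t(\Psi)\le C\varepsilon^2$ give $|R_2|\le C\mathcal R(\eta)$.

Next we bound $W_+$ independently of $G$. Testing the equation for $U$ against $f$ gives

$$|\langle f^*W_+U\rangle|\le C\varepsilon\,t(f)^{1/2}+C\varepsilon^2\|f\|_1 .$$

Since $1/U$ is bounded in $H^1$, it follows that $|\langle W_+h\rangle|\le C\varepsilon\|h\|_1$ for periodic $h$. We may therefore replace $U$ by its leading mode, which yields, for low $k$,

$$|\langle W_+e^{i(k_1-k)\phi}\rangle|\le C\varepsilon(k^2-d^2)^{1/2}+C\varepsilon^{3/2}.$$

This bound controls the products of two low modes in $|f|^2$, and the preceding one controls all other products. Hence $|\langle W_+|f|^2\rangle|\le C\mathcal R(f)$.

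In the immiscible case the same estimate holds for $W_-$. The $A$ and $B$ terms of Eq. (11) are then at least $\frac K5(\|a\|^2+\|b\|^2)$.

In the miscible case $W_-=W_++2|B|S$, and the last term contributes at least $\frac K5\|\eta_2\|^2$. The $A$ and $B$ terms are at least $\frac K4\|a\|^2-4K\|b\|^2$, where $|b|\le C\sqrt\varepsilon\,|\eta_2|$. Together they give at least $\frac K{10}(\|a\|^2+\|\eta_2\|^2)$.

Now $a=2{\rm Re}(U_0^*\eta_1)+O(\sqrt\varepsilon)|\eta_1|$. The coefficient of $\eta_1$ at $k_1$ is real, so $\|{\rm Re}(e^{-ik_1\phi}\eta_{1,\rm low})\|^2\ge\frac12\|\eta_{1,\rm low}\|^2$. It follows that $\|\eta_1\|_1^2\le C[\|a\|^2+t(\eta_1)]$. In the immiscible case the same holds for $\eta_2$ and $b$. Using $K\ge\varepsilon$, Eq. (11) becomes

$$0\ge\tfrac12t(\eta)+C^{-1}\varepsilon\|\eta\|_1^2-C\mathcal R(\eta).$$

For small $\varepsilon$ this forces $\eta=0$.

Consequently, a ground state inherits every symmetry of its $\Psi_0$. There are two cases.

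(1) In the miscible case, $\Psi_0$ is invariant up to a phase under all rotations. The ground state is thus an eigenstate of $J_z$, and minimising among these gives Eq. (3). This proves Theorem 2 for $g-g_{12}\le\varepsilon_0\lambda$.

(2) In the immiscible case, the ground state is invariant up to a phase under rotation by $2\pi/N$, where $N=j_1+j_2=q+k_1+k_2$. If $k_1=k_2$, then $N$ is odd. The state is then also invariant under $T$ combined with a rotation by $\pi/N$, so $\langle J_z\rangle=0$. If $k_1\ne k_2$, then $N$ is even, and it remains to exclude this possibility.

### D. Exclusion of even petal numbers

By this symmetry we can write $U=\sqrt{\rho_1}e^{i(k_1\phi+\vartheta_1)}$ and $V=\sqrt{\rho_2}e^{i(k_2\phi+\vartheta_2)}$, with $\rho_{1,2}=\frac12[1+u\pm(m+v)]$ and $m$ constant. The functions $X=(u,v,\vartheta_1,\vartheta_2)$ are $2\pi$-periodic in $\theta=N\phi$. After a phase change and a rotation they have zero mean.

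Set $\alpha_i=k_i/q$, $n=1+\alpha_1+\alpha_2$ and $\tau=K/q^2$. With dots denoting $\partial_\theta$,

$$\frac E{q^2}=\Big\langle\sum_i\Big[\frac{n^2\dot\rho_i^2}{4\rho_i}+\rho_i(\alpha_i+n\dot\vartheta_i)^2\Big]+\frac G{2q^2}u^2-\frac\tau2S_z^2\Big\rangle,\tag{12}$$

where $S_z=c(\rho_1-\rho_2)+2s\sqrt{\rho_1\rho_2}\cos(\theta+\vartheta_1+\vartheta_2)$. We treat $\alpha_i\in[-\frac15,\frac14]$, $|m|\le\frac12$ and $\tau$ as independent real parameters. These ranges include all ground states.

At $\tau=0$, the point $X=0$ is critical. Its Hessian is coercive in $H^1$ by Wirtinger's inequality, since $2|\alpha_i|/n\le\frac23$. The term containing $G$ is a nonnegative quadratic form independent of the parameters, so the inverse Hessian is bounded uniformly in $G$.

The implicit function theorem now gives a unique critical point $X=O(\tau)$ in a fixed ball, with parameter derivatives bounded uniformly in $G$. By Eq. (10), the ground state is this critical point.

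The Hessian at $X=0$, $\tau=0$ has constant coefficients, so the same construction works in $H^2$. Thus $S_z=s\cos\theta+O(\sqrt\varepsilon)$ in $C^1$, and the state has exactly $N$ petals.

The energy of the critical point is

$$E={\rm const}+\frac{1+m}2k_1^2+\frac{1-m}2k_2^2+\frac B2m^2-\varepsilon^2F(\alpha_1,\alpha_2,m,\tau),\tag{13}$$

where $F$ has uniformly bounded derivatives. By time reversal, $F$ is invariant under $(\alpha_1,\alpha_2,m)\to(\alpha_2,\alpha_1,-m)$.

Suppose a ground state has even $N$. By Eq. (10) we may take $k_{1,2}=\pm\frac12-\nu$ with $|\nu|\le C\varepsilon^2$. Also $N\ge4$, so $q\ge3.9$.

Let $E_+$ and $E_-$ be the energies (13) of the odd states $(k_1,k_1)$ and $(k_2,k_2)$ at $m=0$. Their difference is $\zeta=E_+-E_-=-2\nu+O(\varepsilon^2/q)$.

The symmetry of $F$ implies that its dependence on $m$ is $O(m^2+|m|/q)$. Since $B\ge K/5\gg\varepsilon^2$, varying $m$ lowers the even energy by at most $C(|\nu|+\varepsilon^2/q)^2/K$. Using $|\zeta|\le C\varepsilon^2$ and $\varepsilon^2/K\le\varepsilon$, we find

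$$E_{\rm even}-\min E_\pm\ge\tfrac12|\zeta|+\varepsilon^2\mathcal D-C\varepsilon\big(|\zeta|+\varepsilon^2/q^2\big),\tag{14}$$

where, at $m=0$,

$$\mathcal D=\frac{F(\alpha_1,\alpha_1)+F(\alpha_2,\alpha_2)}2-F(\alpha_1,\alpha_2)=\frac12\iint_{[\alpha_2,\alpha_1]^2}\partial_1\partial_2F .$$

The square has area $q^{-2}$, so setting $\tau=\nu=0$ changes $\mathcal D$ by only $O(\varepsilon/q^2)$. It therefore suffices to compute $F$ at $\tau=m=0$ and $k_i=\pm\frac12$, with $N=q+k_1+k_2$ real.

Put $Q=2N$ and $f=-\frac12Ks^2\cos Q\phi$. The second-order energy is the minimum of

$$\Big\langle\frac{u'^2+v'^2}4+\frac G2u^2+\frac{\vartheta_1'^2+\vartheta_2'^2}2+k_1(u+v)\vartheta_1'+k_2(u-v)\vartheta_2'+f\Big(u-\frac{\vartheta_1'+\vartheta_2'}Q\Big)-Kcs\,v\cos N\phi\Big\rangle .$$

Minimising over $\vartheta_i'$ replaces the terms that contain them by

$$-\frac{u^2+v^2}4-\frac{f^2}{Q^2}+\frac fQ\big[(k_1+k_2)u+(k_1-k_2)v\big].$$

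Minimising over each harmonic of $u$ and $v$ then gives

$$\frac F{q^2}=\frac{s^4}8\Big[\frac1{Q^2}+\frac{(k_1-k_2)^2}{Q^2(Q^2-1)}+\frac{[1+(k_1+k_2)/Q]^2}{Q^2-1+2G}\Big]+\frac{c^2s^2}{2(N^2-1)}.\tag{15}$$

The odd states have $Q=2q\pm2$, and the even state has $Q=2q$. Let $z=4q^2\ge60$ and $Y=z-1+2G$. The last term of Eq. (15) is convex in $N$ and contributes nonnegatively to $\mathcal D$. The first two terms in the bracket contribute

$$\frac{z+4}{(z-4)^2}-\frac1{z-1}=\frac{11z-20}{(z-4)^2(z-1)}\ge\frac{11}{z^2}.$$

By the Cauchy–Schwarz inequality, the third contributes at least

$$\frac{[1-2/(z-4)]^2}{Y+4}-\frac1Y\ge-\frac4{(z-4)(z+3)}-\frac4{(z-1)(z+3)}\ge-\frac9{z^2}.$$

Hence $\mathcal D\ge[s^4/64-C\varepsilon]/q^2$ for every $G$. The right side of Eq. (14) is then positive for small $\varepsilon$, which is a contradiction. The bound on $|N-q|$ follows from Eq. (10), and Theorem 1 is proved.

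### E. Persistent flows at strong interaction

It remains to prove Theorem 2 for $\delta\ge\varepsilon_0\lambda/2$ and large $\lambda$. In this subsection $o(1)$ refers to $q\to\infty$, uniformly in $G\ge\delta$.

The trial state $\psi=e^{ij\phi}(1,-1)^T/\sqrt2$ with $|j-\lambda/2|\le\frac12$ has energy (5) at most $\frac12$. A ground state therefore has $\|\Psi'\|^2\le\frac12$ and $\|\rho-1\|^2+\|S_z\|^2\le1/\delta$. Equation (8) gives $\|S_z\|^2\ge2s^2\|UV\|^2-C/q$.

Thus $\rho-1$ and $UV$ are small in $L^2$ and bounded in $H^1$, and so are uniformly $o(1)$. By continuity, and after applying $T$ if necessary, $|U|=1+o(1)$ and $V=o(1)$ everywhere. The winding number $j$ of $e^{i\kappa\phi}U$ then satisfies $|j-\kappa|\le1$.

Let $m$ minimise Eq. (3) for this $j$, and let $\psi_*=e^{ij\phi}\xi$ be the corresponding flow. The function (3) is convex in $m$, and its slopes at $0$ and $c$ show that $0<m<c$. The angle $\chi$ between the spin directions of $\xi$ and $\xi_+$ therefore obeys $q\sin\chi\le1$.

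Stationarity in $m$ says that $\xi$ is the lower eigenvector of $-jq\sigma_n+\delta m\sigma_z$, whose eigenvalues are $\pm\Omega$ with $\Omega=\lambda j/\sqrt{1-m^2}$.

Write $\psi=e^{ij\phi}(a\xi+b\xi^\perp)$. Then $b=o(1)$, and $a=|a|e^{i\vartheta}$ with $|a|=1+o(1)$ and $\vartheta$ periodic. With $\Lambda=j+\kappa\cos\chi$, we have the exact identity

$$\begin{aligned}E[\psi]-E[\psi_*]={}&\|a'\|^2+(2j-q\cos\chi)\langle a^*pa\rangle\pm2q\sin\chi\,{\rm Re}\langle b^*pa\rangle\\&+\|(p+\Lambda)b\|^2+(2\Omega-\Lambda^2)\|b\|^2+\tfrac G2\|\rho-1\|^2+\tfrac\delta2\|S_z-m\|^2,\end{aligned}\tag{16}$$

where the sign depends on the orientation of $\xi^\perp$.

Here $|2j-q\cos\chi|\le3$ and $2\Omega-\Lambda^2\ge2\lambda j-(j+\kappa)^2\ge-C$. Moreover $\langle a^*pa\rangle=\langle(|a|^2-1)\vartheta'\rangle$, with $\|\vartheta'\|\le2\|a'\|$. The first five terms of Eq. (16) are therefore at least

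$$\tfrac12\|a'\|^2+\|(p+\Lambda)b\|^2-C\big(\|b\|^2+\|\rho-1\|^2\big).$$

To bound $\|b\|$, put $h=e^{-i\vartheta}b$. From

$$S_z-m=m(\rho-1-2|b|^2)\pm2\sqrt{1-m^2}\,|a|\,{\rm Re}\,h$$

we get $\|{\rm Re}\,h\|\le\|S_z-m\|+\|\rho-1\|+o(1)\|b\|$. Since $\langle h\,ph\rangle=0$, we also have

$$\Lambda|\langle h^2\rangle|=|\langle h(p+\Lambda)h\rangle|\le\|b\|\big(\|(p+\Lambda)b\|+\|a'\|\big).$$

Inserting both bounds in $\|b\|^2=2\|{\rm Re}\,h\|^2-{\rm Re}\langle h^2\rangle$ gives

$$\|b\|^2\le C\big(\|S_z-m\|^2+\|\rho-1\|^2\big)+Cq^{-2}\big(\|(p+\Lambda)b\|^2+\|a'\|^2\big).$$

Because $G$, $\delta$ and $q$ are large, Eq. (16) is at least $\frac14\|a'\|^2+\|b\|^2$. For a ground state it cannot be positive, so $\psi=\psi_*$ up to a phase. This completes the proof of Theorem 2.

## IV. Finite width

We now prove Theorem 3. Constants may depend on $N$ and $\gamma$, and $o(1)$ refers to $g\to0$ followed by $w\to0$.

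### A. Single-particle states

Put $x=r-1=wy$, and write a state with $J_z=j>0$ as

$$\Phi_j=(2\pi rw)^{-1/2}e^{ij\phi}e^{-i\phi\sigma_z/2}e^{i\lambda x\sigma_y/2}\chi_j(y).$$

On $\chi_j$, the Hamiltonian acts as $w^{-2}(-\partial_y^2+y^2)+M_j(wy)-\lambda^2/4$, with the real matrix

$$M_j(x)=\frac{j^2-j(\sigma_z\cos\lambda x+\sigma_x\sin\lambda x)}{(1+x)^2}+\frac{\lambda j(\sigma_x\cos\lambda x-\sigma_z\sin\lambda x)}{1+x}.$$

In particular,

$$M_j(0)=j^2-jq\sigma_n,\qquad M_j'(0)=-2j^2+2jq\sigma_n-\lambda^2j\sigma_z.\tag{17}$$

The operator $H$ has the form $(\mathbf p-\mathbf A)^2+(r-1)^2/w^4-\lambda^2/2$, with constant Hermitian matrices $\mathbf A$. Agmon's estimate [11] shows that eigenfunctions of energy $O(w^{-2})$ have $H^1$ norm $O(e^{-1/Cw})$ in the region $|x|>\frac14$.

Up to exponentially small errors, we may therefore take $y\in\mathbb R$ and replace the $x$-dependent coefficients of $M_j$ outside $|x|<\frac12$ by smooth bounded ones, keeping that of $j^2$ bounded away from zero. The low levels are then

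$$e_j=w^{-2}-\lambda^2/4+j^2-qj+O(w^2).$$

Let $h_0=\pi^{-1/4}e^{-y^2/2}$, and decompose the real eigenfunction as $\chi_j=h_0\xi_j+\chi_j^\perp$. The function $yh_0$ lies two units above $h_0$ in the oscillator spectrum. The projected eigenvalue equation thus gives, in $H^1$,

$$\chi_j^\perp=-\tfrac12w^3\,yh_0\,M_j'(0)\xi_j+O(w^4).$$

This feeds back into the equation for $\xi_j$ at order $w^4$. Hence $\xi_j$ is within $O(w^4)$ of the lower eigenvector of $\int h_0^2M_j\,dy$. That eigenvector equals $\xi_++O(w^2)$ and is independent of $j$, because the spin part of $M_j$ is proportional to $j$.

For $j_\pm=(N\pm1)/2$, Eq. (17) now gives

$$\chi_{j_+}-\chi_{j_-}=\tfrac12w^3\,yh_0\big[\lambda^2\sigma_z-2(q-N)\big]\xi_++O(w^4).\tag{18}$$

### B. Reduction to two modes

Suppose first that $|q-N|\le\frac12$. The four states $\Phi_{j_\pm}$, $T\Phi_{j_\pm}$ are separated by a gap from the rest of the spectrum. The part of a ground state orthogonal to them tends to zero with $g$ in the energy norm.

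For fixed normalised amplitudes on the four states, the energy is strictly convex in this small orthogonal part. Eliminating it gives a reduced energy on the sphere $S^7$. This function retains all the symmetries, and differs from the four-mode energy by $O(g^2)$ in $C^2$.

As $w\to0$, the four-mode interaction converges to that of the ring. There $R=0$, because $j_\pm\ge3/2$. Thus, in $C^2$,

$$E_{\rm red}/g={\rm const}+\omega\,n_{\rm up}+P/g+o(1),\qquad \omega=|e_{j_+}-e_{j_-}|/g,$$

where $n_{\rm up}$ is the population of the higher doublet.

By Eqs. (7) and (9), $P/g$ vanishes exactly on the symmetry orbits of the states $\Psi_0$ and their time reverses. Its Hessian is positive definite transverse to these orbits. A minimiser lies near one such orbit and has $\omega n_{\rm up}=o(1)$.

Fix its leading phases, and use the small amplitudes and, for $\gamma>1$, the population imbalance as coordinates. If the orbit involves the higher doublet, then $\omega=o(1)$. Otherwise $n_{\rm up}$ is a convex quadratic function of these coordinates. In either case $E_{\rm red}$ is locally strictly convex.

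The ground state therefore inherits the symmetries of $\Psi_0$, as in Sec. III C. For $\gamma<1$ it is a persistent flow.

For $\gamma>1$ it is invariant, up to a phase, under rotation by $2\pi/(j+l)$, where $\Phi_j$ and $T\Phi_l$ are its leading modes. Since $j+l\ge3$, this symmetry forces the other two amplitudes to vanish. By elliptic regularity, $S_z$ on $r=1$ is $C^1$-close to a multiple of $\cos[(j+l)\phi+{\rm const}]$, so there are exactly $j+l$ petals.

For $\frac12\le|q-N|\le1$ the lowest doublet is isolated. The same argument with that doublet alone gives a flow or an odd necklace.

### C. Odd against even

Let $\gamma>1$. The even class requires $\omega=o(1)$, so we need only consider $q=N+O(w^2)$.

Let $\rho_j$, $Z_j$ and $X_j$ be the expectation values of $1$, $\sigma_z$ and $\sigma_x$ in the real spinor $e^{i\lambda x\sigma_y/2}\chi_j(y)$. Averaging over $\phi$, the state $\sqrt{(1+m)/2}\,\Phi_j+\sqrt{(1-m)/2}\,T\Phi_l$ has energy

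$$E_{jl}(m)=\frac{1+m}2e_j+\frac{1-m}2e_l+\frac{(1+m)^2D_j+(1-m)^2D_l+(1-m^2)\mathcal C_{jl}}8 .\tag{19}$$

With $d\mu=\sqrt{2\pi}\,dy/r$, the coefficients are

$$D_j=\int(G\rho_j^2+\delta Z_j^2)\,d\mu,\qquad \mathcal C_{jl}=\int\big[(2g+g_{12})\rho_j\rho_l+(g_{12}-2g)Z_jZ_l-g_{12}X_jX_l\big]d\mu .$$

The odd states have their minima $E_\pm=E_{j_\pm j_\pm}(0)$ at $m=0$. Let $\Delta$ denote the difference between the values for $j_+$ and $j_-$. Since $\mathcal C$ is bilinear,

$$E_{j_+j_-}(0)-\frac{E_++E_-}2=-\frac1{16}\int\big[(2g+g_{12})(\Delta\rho)^2+(g_{12}-2g)(\Delta Z)^2-g_{12}(\Delta X)^2\big]d\mu .\tag{20}$$

We have $\xi_+^T\sigma_z\xi_+=1/q$ and $\xi_+^T\sigma_x\sigma_z\xi_+=0$. Equation (18) therefore gives

$$(\Delta\rho,\Delta Z,\Delta X)=w^3\lambda^2\,yh_0^2\,(1/N,\,1,\,0)+O(w^4).$$

Using $\sqrt{2\pi}\int y^2h_0^4\,dy=\frac14$ and $\lambda^2=N^2-1+O(w^2)$, the right side of Eq. (20) becomes

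$$-\frac{w^6(N^2-1)^2}{64N^2}\big[(N^2+1)g_{12}-2(N^2-1)g\big]+O(gw^7)=-\frac\ell4+O(gw^7).$$

It remains to optimise $m$ in the even state. The leading differences above are odd in $y$, so $\Delta D$ and $\mathcal C_{j_+j_+}-\mathcal C_{j_-j_-}$ are $O(gw^4)$. With $\zeta=E_+-E_-=o(g)$, the $m$-dependent part of Eq. (19) is

$$\tfrac12m\,[\zeta+O(gw^4)]+\tfrac12m^2[B+o(g)].$$

Optimising $m$ gains $O(\zeta^2/g+gw^8)$, and the optimal $m$ is $o(1)$. The $O(g^2)$ error of the reduction is $o(gw^6)$ in our order of limits. Hence the true energies of the competing classes satisfy

$$E_{\rm even}-\min E_{\rm odd}=\tfrac12|\zeta|\,[1+o(1)]-\tfrac14\ell+o(gw^6).\tag{21}$$

For $\gamma<\gamma_N$ we have $\ell<0$, and the odd states always win.

For $\gamma>\gamma_N$ the even state wins when $|\zeta|<[1+o(1)]\ell/2$. We have $\zeta=N-q+O(w^2)$, and the Hellmann–Feynman formula gives $d\zeta/dq=-1+o(1)$. This yields the stated window around the zero $q_N$ of $\zeta$. The even state has angular momentum $\pm(j_+-j_-)/2+o(1)=\pm\frac12+o(1)$. Theorem 3 is proved.

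## V. Conclusion

We have shown that the parity of the petal number is decided by energies that the two-mode azimuthal ansatz omits. On a ring, the higher harmonics in Eq. (15) favour odd necklaces for every density interaction, and the petal number jumps directly by two.

In a torus, spin-orbit coupling displaces the two components radially in opposite directions [4]. Equation (18) shows that this displacement differs between neighbouring doublets. Above the threshold $\gamma_N$, combining the two doublets lowers the interaction energy and produces a circulating necklace with an even number of petals. The odd-petal rule is thus not a consequence of spin-1/2 symmetry alone.

All our results are within mean-field theory, and we have not computed the constants $\varepsilon_0$, $\lambda_0$ and $g_0$. Theorem 3 concerns thin traps and weak interactions, where the even windows are narrow. We have not treated $\lambda<2$, which contains the first degeneracy, or the immiscible ring with $g_{12}-g\gg\lambda$. Whether the even windows persist in wide, strongly interacting tori remains open.
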